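\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fI}{\mathfrak I}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\vac}{|0\rangle}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\Zhu}{Zhu}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Span}{span}

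\begin{document}

\title{Finite and affine $W$-algebras from one filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Section \ref{sec:zhu} we derive three identities for Zhu's product and a few
elementary facts about filtrations.
In Section \ref{sec:W} we recall the complex which defines an affine $W$-algebra,
and identify its Zhu algebra with the complex which defines the finite one.
In Section \ref{sec:filt} we assign the degree $\max(4\Delta-1,1)$ to a generator
of conformal weight $\Delta$. The associated graded of each complex is then a
symmetric algebra with a linear differential.
In Section \ref{sec:main} we read off the theorem of De Sole and Kac that
$\Zhu_H W_k(\g,x,f)\simeq W^\fin(\g,x,f)$, for Lie superalgebras, all good
gradings and all levels, together with the presentation of this algebra by a
non-linear Lie superalgebra.
\end{abstract}

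\setcounter{section}{-1}
\section{Introduction}

\subsection{What has to be proved?}

Fix a simple finite-dimensional Lie superalgebra $\g$ with a non-degenerate even
supersymmetric invariant form, a good pair $(x,f)$ in $\g$, and a level $k\in\C$.
Quantum Hamiltonian reduction \cite{FF,KRW} attaches to these data a vertex
algebra $C$ with a Hamiltonian operator $H$ and a differential $Q$. Its cohomology
is the affine $W$-algebra $W=W_k(\g,x,f)$. The $H$-twisted Zhu algebra of $C$ is
the tensor product of $U(\g)$ with a Clifford--Weyl algebra. It inherits a
differential, and its cohomology is the finite $W$-algebra
$W^\fin=W^\fin(\g,x,f)$. The projection $C\to\Zhu_HC$ induces a homomorphism
\[
\phi:\ \Zhu_H W\longrightarrow W^\fin .
\]
The main theorem of De Sole and Kac \cite[Theorem 5.10]{DK2} says that $\phi$ is
an isomorphism, and that both sides are the enveloping algebra of a non-linear Lie
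superalgebra, spanned by free generators of $W$.

\subsection{Remarks on earlier proofs}

The proof in \cite{DK2} has four main components:
\begin{enumerate}
\item[(i)] the theory of non-linear Lie conformal algebras \cite{DK1};
\item[(ii)] a PBW theorem for the Zhu algebra of an arbitrary pregraded freely
generated vertex algebra \cite[Theorem 3.25]{DK2};
\item[(iii)] a splitting of each complex into a tensor product, one factor of which
has trivial cohomology \cite[Sections 5.3, 5.4]{DK2};
\item[(iv)] a theory of almost linear differentials, which involves two filtrations
and is developed once for associative algebras and once for vertex algebras, after
which the two versions are compared \cite[Section 4]{DK2}.
\end{enumerate}
Genra \cite{G} extends the theorem to other twistings along the same route.
Arakawa proved the principal case independently \cite{A1}. For Lie algebras he
later treated all quotients of the universal affine vertex algebra, using the
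geometry of Slodowy slices \cite{A2}.

The shortest argument known to us is in Arakawa's lectures \cite{A3}. It is written
for the principal case, with the remark that it applies to any nilpotent element of
a simple Lie algebra. Like ours, it passes to associated graded algebras. It rests
on separately established results: the free generation of $W$, the identification
of both the $C_2$-algebra of $W$ and $\gr W^\fin$ with functions on the slice, and
a form of (ii). For other versions of (ii) see \cite{ALY} and the recent
generalization \cite{SZ}.

\subsection{The result of this paper}

We prove the full theorem (Theorem \ref{th:main}) without (i)--(iv) and without
geometry. Two observations are responsible for this.

First, one filtration of the whole complex $C$ computes both cohomologies. Give a
generator of conformal weight $\Delta$ the degree $\max(4\Delta-1,1)$. The term
$4\Delta$ makes all brackets of lower order. The term $-1$ makes the non-linear
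part of $Q$ of lower order. The cutoff at $1$ makes the filtration start at zero, so
no question of convergence arises, although $C$ may have negative weights. The
associated graded of $C\to\Zhu_HC$ is then the map
\[
S(\C[D]\otimes\fr)\longrightarrow S(\fr),\qquad D\mapsto0,
\]
where $D=T+H$ and $\fr$ is a finite-dimensional three-term complex whose cohomology
is the centralizer $\g^f$.

Second, linear independence never has to be proved in $\Zhu_HW$. If monomials are
formed with Zhu's product and with $D$, then a spanning set of $\Zhu_HW$ is
evident, and $\phi$ takes it to a basis.

We assume the basic identities of vertex algebras \cite{K}, the PBW theorem for Lie
superalgebras, and the construction of the complex $(C,Q)$ in \cite{KRW}, recalled
in Section \ref{sec:aff}. Everything else is proved here, including the
Kac--Wakimoto theorem on free generation of $W$ \cite{KW}.

Several ingredients are not new. The deformed fields of Section \ref{sec:star} and
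their identities are from \cite{Z} and \cite[Section 2]{DK2}. Monomials in Zhu's
product occur in \cite{DK2,SZ}. Lemma \ref{lem:filt} is from \cite{DK1}, cf.\
\cite{L}, and Proposition \ref{prop:zhuC} is a twisted form of a theorem of
\cite{FZ}. The currents $J_a$, their relations, and the idea of making $\ad f$ the
leading part of the differential come from \cite{BT1,BT2,KW}. The last step of
Section \ref{sec:main} is the usual straightening argument, as in
\cite[Theorem 3.6]{DK2}. On generators of positive weight our degree is
proportional to the average of the two gradings $\Delta$ and $\Delta-\frac12$ which
underlie \cite[Section 5.5]{DK2}. What we add is that this average, cut off from
below, replaces both gradings and the splitting (iii), and that the comparison can
then be made without (ii).

\medskip
The ground field is $\C$, and the prefix ``super'' is mostly omitted. We write $p(a)$
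for the parity of $a$, and put $s(a)=(-1)^{p(a)}$ and $p(a,b)=(-1)^{p(a)p(b)}$.
Formulas are written for homogeneous elements and extended linearly. Iterated
products are taken from right to left. An \emph{ordered monomial} in an ordered
family has non-decreasing factors and no repeated odd factor.

\section{The Zhu algebra and filtrations}\label{sec:zhu}

\subsection{The $*$-product}\label{sec:star}

Let $V$ be a vertex algebra with translation operator $T$ and a Hamiltonian operator
$H$. This means that $H$ is diagonalizable and that its eigenvalues, the
\emph{weights}, satisfy $\Delta_{a_{(n)}b}=\Delta_a+\Delta_b-n-1$. Put $D=T+H$ and
\begin{gather*}
Y_*(a,z)=(1+z)^{\Delta_a}Y(a,z)=\sum_{n\in\Z}a_{[n]}z^{-n-1},\\
a*b=a_{[-1]}b=\sum_{j\ge0}\binom{\Delta_a}{j}a_{(j-1)}b,\qquad
[a_*b]=\sum_{j\ge0}\binom{\Delta_a-1}{j}a_{(j)}b .
\end{gather*}
The vacuum is a two-sided unit for $*$. The $H$-\emph{twisted Zhu algebra} is
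$\Zhu_HV=V/O(V)$, where $O(V)$ is spanned by all $a_{[-2]}b$. We denote the
projection by $\pi_V$.

\begin{lemma}
For $a,b\in V$ and $m,n\in\Z$ we have
\begin{align}
(Da)_{[n]}&=-n\,a_{[n-1]}-(n+1)\,a_{[n]},\label{eq:D}\\
(a*b)_{[n]}&=\sum_{j\ge0}\big(a_{[-1-j]}b_{[n+j]}+p(a,b)\,b_{[n-1-j]}a_{[j]}\big),
\label{eq:prod}\\
[a_{[m]},b_{[n]}]&=\sum_{j\ge0}\binom{m+\Delta_a}{j}(a_{(j)}b)_{[m+n+1]}+\cdots,
\label{eq:comm}
\end{align}
where the dots stand for a finite combination of the operators $(a_{(j)}b)_{[l]}$
with $j\ge0$ and $l\le m+n$.
\end{lemma}

\begin{proof}
From $Y(Ta,z)=\partial_zY(a,z)$ we get $Y_*(Da,z)=(1+z)\partial_zY_*(a,z)$, which
is \eqref{eq:D}. For $g\in\C((z))$ and $q\in\Z$, the Borcherds identity gives
\begin{multline*}
\Res_z g(z)\big(Y(a,z)Y(b,w)\,i_{z,w}-p(a,b)Y(b,w)Y(a,z)\,i_{w,z}\big)(z-w)^q\\
=\sum_{j\ge0}\frac{g^{(j)}(w)}{j!}\,Y(a_{(q+j)}b,w),
\end{multline*}
where $i_{z,w}$ denotes expansion for $|z|>|w|$. (On a given vector and in a given
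power of $w$, only finitely many terms of $g$ contribute.) Multiply both sides by
$(1+w)^{\Delta_b}$. For $q=-1$ and $g=(1+z)^{\Delta_a}$ we obtain
$\no{Y_*(a,w)Y_*(b,w)}=Y_*(a*b,w)$, which is \eqref{eq:prod}. For $q=0$ and
$g=z^m(1+z)^{\Delta_a}$ we obtain
\[
[a_{[m]},Y_*(b,w)]=\sum_{j\ge0}\sum_{i=0}^j\binom mi\binom{\Delta_a}{j-i}
w^{m-i}(1+w)^{i+1}\,Y_*(a_{(j)}b,w).
\]
The coefficient of $Y_*(a_{(j)}b,w)$ is $\binom{m+\Delta_a}{j}w^{m+1}$ plus finitely
many lower powers of $w$. This gives \eqref{eq:comm}.
\end{proof}

By \eqref{eq:D} and induction,
\begin{equation}\label{eq:span}
\Span\{a_{[n]}\mid n\le-2\}=\Span\{(D^ma)_{[-1]}\mid m\ge1\},
\end{equation}
and $O(V)=(DV)*V=\sum_{n\le-2}V_{[n]}V$. In particular $DV\subset O(V)$.

The familiar properties of $\Zhu_HV$ follow at once. By \eqref{eq:comm},
$V*O(V)\subset O(V)$. By \eqref{eq:prod}, $(a*b)*c\equiv a*(b*c)$ modulo $O(V)$, and
replacing $a$ by $Da$ we get $O(V)*V\subset O(V)$. So $O(V)$ is a two-sided ideal
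for $*$, and $\Zhu_HV$ is associative. Applying \eqref{eq:comm} with $m=n=-1$ to
$\vac$, we find
\begin{equation}\label{eq:zhucomm}
[\pi_Va,\pi_Vb]=\pi_V[a_*b].
\end{equation}

\subsection{Filtrations defined by generators}

Let $\fv\subset V$ be a subspace with a finite homogeneous basis $\{e_i\}$. Suppose
that the normally ordered products of the $T^ne_i$ span $V$. One says that the $e_i$
\emph{freely generate} $V$ if the ordered monomials among these products form a
basis. Likewise, a family \emph{PBW generates} an associative algebra if its ordered
monomials form a basis.

Assign to each $e_i$ a positive integer $\deg e_i$. Let $F_p$ be the span of all
\[
\no{(T^{n_1}e_{i_1})\cdots(T^{n_t}e_{i_t})}\qquad\text{with}\quad
\deg e_{i_1}+\dots+\deg e_{i_t}\le p .
\]
Thus $F_{-1}=0$, $F_0=\C\vac$, and each $F_p$ is stable under $T$ and $H$. The
\emph{symbol} of $v\in F_p$ is its class in $F_p/F_{p-1}$. We filter $\Zhu_HV$ by
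the subspaces $\pi_V(F_p)$.

\begin{definition}
The degrees form a \emph{pregrading} if $e_{(n)}e'\in F_{\deg e+\deg e'-1}$ for all
generators $e,e'$ and all $n\ge0$.
\end{definition}

\begin{lemma}\label{lem:filt}
For a pregrading, $(F_p)_{(n)}F_q$ lies in $F_{p+q}$ for all $n$, and in $F_{p+q-1}$
for $n\ge0$.
\end{lemma}

\begin{proof}
We consider $u_{(n)}v$ for monomials $u,v$ of degrees $p,q$, by induction on $p+q$.
The case $u=\vac$ is trivial. Let $u=e$ be a generator. We may assume that $n\ge0$
and $v=e'_{(-m)}v'$ with $m\ge1$. Then
\[
e_{(n)}v=\pm\, e'_{(-m)}e_{(n)}v'+\sum_{j\ge0}\binom nj(e_{(j)}e')_{(n-m-j)}v',
\]
and all terms lie in $F_{p+q-1}$ by induction. In general, let $u=e_{(-m)}u'$ with
$m\ge1$. Then $u_{(n)}v$ is a combination of the vectors $e_{(-m-j)}u'_{(n+j)}v$ and
$u'_{(n-m-j)}e_{(j)}v$ with $j\ge0$. The former satisfy the required bounds by
induction. The latter lie in $F_{p+q-1}$ by the case just treated and induction.
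\end{proof}

We extend $H$ to $\C[T]\otimes\fv$ by $[H,T]=T$. Since $D^ne_i$ equals $T^ne_i$ plus
lower derivatives of $e_i$, this space is also the free module $\C[D]\otimes\fv$.

\begin{corollary}\label{cor:gr}
For a pregrading, $\no{ab}$ and $a*b$ induce the same commutative associative
product on $\gr V$, and there is a commutative square of surjective homomorphisms
\[
\begin{array}{ccc}
S(\C[D]\otimes\fv)&\longrightarrow&\gr V\\[3pt]
{\scriptstyle D\mapsto0}\big\downarrow&&\big\downarrow{\scriptstyle\gr\pi_V}\\[3pt]
S(\fv)&\longrightarrow&\gr\Zhu_HV .
\end{array}
\]
The upper arrow is bijective if and only if the $e_i$ freely generate $V$. The lower
arrow is bijective if and only if the $\pi_Ve_i$ PBW generate $\Zhu_HV$.
\end{corollary}

\begin{proof}
By quasicommutativity and quasiassociativity, the commutator and the associator of
the normally ordered product are sums of terms containing an $n$-th product with
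$n\ge0$. So is $a*b-\no{ab}$. All three vanish in $\gr V$ by Lemma \ref{lem:filt}.
The square exists because $\pi_VD=0$. Surjectivity shows that the ordered monomials
of degree $\le p$ span $F_p$, respectively $\pi_V(F_p)$. Hence bijectivity is
equivalent to their linear independence.
\end{proof}

\subsection{Two facts about complexes}

Our complexes are $\Z$-graded by \emph{charge}, and their differentials are odd of
charge $1$.

\begin{lemma}\label{lem:hom}
\begin{enumerate}
\item[(a)] For any complex $(M,\delta)$ we have $H^\bullet(S(M))=S(H^\bullet(M))$.
\item[(b)] Let $(K,Q)$ be the union of subcomplexes
$0=F_{-1}\subset F_0\subset F_1\subset\cdots$, and suppose that $H^\bullet(\gr K)$ is
concentrated in charge $0$. Then every cocycle of charge $0$ in $F_p/F_{p-1}$ is the
symbol of a cocycle. Moreover, any family of cocycles of charge $0$ whose symbols give a
basis of $H^\bullet(\gr K)$ gives a basis of $H^\bullet(K)$.
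\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $M=Z\oplus N\oplus\delta N$, where $\delta Z=0$ and $\delta$ is injective
on $N$. Let $h$ be the odd derivation of $S(M)$ which kills $Z\oplus N$ and inverts
$\delta$ on $\delta N$. Then $\delta h+h\delta$ counts the factors from
$N\oplus\delta N$, so the cohomology is $S(Z)$.

(b) The long exact sequence and induction on $p$ give $H^n(F_p)=0$ for $n\ne0$, and
exact sequences
\[
0\to H^0(F_{p-1})\to H^0(F_p)\to H^0(F_p/F_{p-1})\to0 .
\]
Since $H^\bullet(K)=\varinjlim H^\bullet(F_p)$, the claim about bases follows. If
$v\in F_p$ has charge $0$ and $Qv\in F_{p-1}$, then $Qv=Qv'$ for some $v'\in F_{p-1}$,
because $H^1(F_{p-1})=0$. The cocycle $v-v'$ has the same symbol as $v$.
\end{proof}

\section{Affine and finite $W$-algebras}\label{sec:W}

\subsection{Definition of $W_k(\g,x,f)$}\label{sec:aff}

Let $x,f\in\g$ be even elements such that $\ad x$ defines a grading
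$\g=\bigoplus_{j\in\frac12\Z}\g_j$ with $f\in\g_{-1}$. Let $\g_+$, $\g_-$ and $\g_\le$
be the sums of the $\g_j$ with $j>0$, $j<0$ and $j\le0$. We assume that the pair
$(x,f)$ is \emph{good}, that is, $\g^f\subset\g_\le$. We write $a=a_++a_\le$ for the
decomposition of $a\in\g=\g_+\oplus\g_\le$.

Choose a homogeneous basis $\{u_\alpha\}$ of $\g_+$, with $u_\alpha\in\g_{j_\alpha}$,
and the basis $\{u^\alpha\}$ of $\g_-$ with $(u_\alpha|u^\beta)=\delta_{\alpha\beta}$.
Greek indices always refer to these bases, and $s(\alpha)=s(u_\alpha)$.

The vertex algebra $C$ is the tensor product of the universal affine vertex algebra
$V^k(\g)$ with free fields $\varphi_\alpha,\varphi^\alpha$, of parity opposite to that
of $u_\alpha$, and $\Phi_a$, linear in $a\in\g_{1/2}$ and of the same parity as $a$.
Up to skewsymmetry, the non-zero $\lambda$-brackets of generators are
\[
[a_\lambda b]=[a,b]+\lambda k(a|b),\qquad
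[{\varphi_\alpha}_\lambda\varphi^\beta]=\delta_{\alpha\beta},\qquad
[{\Phi_a}_\lambda\Phi_b]=(f|[a,b]).
\]
Let $\fv$ be the span of all these generators. By the PBW theorem, a homogeneous basis
of $\fv$ freely generates $C$. For every $k$, including the critical level, the
Hamiltonian operator and the charge are defined by
\[
\begin{array}{c|cccc}
&a\in\g_j&\varphi_\alpha&\varphi^\alpha&\Phi_a\\\hline
\text{weight}&1-j&1-j_\alpha&j_\alpha&1/2\\
\text{charge}&0&-1&1&0
\end{array}
\]
For arbitrary $a\in\g$ we define $\Phi_a$ by projecting $a$ to $\g_{1/2}$, and we put
\[
\varphi_a=\sum_\alpha(a|u^\alpha)\varphi_\alpha,\qquad
\varphi^a=\sum_\alpha(u_\alpha|a)\varphi^\alpha,\qquad
J_a=a+\sum_\alpha\no{\varphi^\alpha\varphi_{[u_\alpha,a]}} .
\]
The element
\begin{equation}\label{eq:d}
d=\sum_\alpha\no{\varphi^\alpha\big(s(\alpha)u_\alpha+\Phi_{u_\alpha}\big)}+\varphi^f
+\frac12\sum_{\alpha,\beta}s(\alpha)\,
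\no{\varphi^\alpha\varphi^\beta\varphi_{[u_\beta,u_\alpha]}}
\end{equation}
is odd, of weight $1$ and charge $1$. Hence $Q=d_{(0)}$ commutes with $T$ and $H$, and
it is an odd derivation of all $n$-th products and of $*$. By \cite{KRW}, $Q^2=0$, and
the Wick formula gives
\begin{equation}\label{eq:Q}
\begin{aligned}
Qa&=\sum_\alpha s(\alpha)\,\no{\varphi^\alpha[u_\alpha,a]}+k\,s(a)T\varphi^a
&&(a\in\g),\\
Q\varphi_a&=J_{a_+}+s(a)\Phi_a+(a|f)&&(a\in\g),\\
Q\varphi^\gamma&=\frac12\sum_{\alpha,\beta}([u_\beta,u_\alpha]|u^\gamma)\,
s(\alpha)\,\no{\varphi^\alpha\varphi^\beta},\\
Q\Phi_a&=\varphi^{[a,f]}&&(a\in\g_{1/2}).
\end{aligned}
\end{equation}

\begin{definition}
The \emph{affine $W$-algebra} is $W=W_k(\g,x,f)=H^\bullet(C,Q)$, with the induced
vertex algebra structure and Hamiltonian operator.
\end{definition}

\subsection{Definition of $W^\fin(\g,x,f)$}

Put $A=\Zhu_HC$ and $\bar v=\pi_Cv$. Giving degree $3$ to $\g$ and degree $1$ to the
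free fields clearly defines a pregrading of $C$. We call it \emph{auxiliary}, since it
serves only to produce bases.

\begin{proposition}\label{prop:zhuC}
The algebra $A$ is generated by the space $\fv$, with defining relations
$[\bar a,\bar b]=\overline{[a_*b]}$ for $a,b\in\fv$. It is PBW generated by any
homogeneous basis $\{e_i\}$ of $\fv$.
\end{proposition}

\begin{proof}
Let $\fL$ be the span of the identity operator $I$ and the operators $a_{[n]}$ with
$a\in\fv$ and $n\le-1$. Let $\fI$ be the span of those with $n\le-2$. For $j\ge0$ we
have $\fv_{(j)}\fv\subset\fv\oplus\C\vac$, and $\vac_{[n]}=\delta_{n,-1}I$. So
\eqref{eq:comm} shows that $\fL$ is a Lie superalgebra, that $\fI$ is an ideal, and
that $[a_{[-1]},b_{[-1]}]\equiv[a_*b]_{[-1]}$ modulo $\fI$.

By \eqref{eq:span}, $\fL$ is spanned by $I$ and the $(D^ne_i)_{[-1]}$, and $\fI$ by
those with $n\ge1$. By Corollary \ref{cor:gr} for the auxiliary pregrading, the ordered
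$*$-monomials in the $D^ne_i$ form a basis of $C$. Write $U_1$ for the enveloping
algebra modulo the relation $I=1$. It follows that $u\mapsto u\vac$ is a bijection
$U_1(\fL)\to C$, and that $\fL/\fI=\fv\oplus\C I$. Hence
$C/\fI C\simeq U_1(\fL/\fI)$, with $a_1*\dots*a_t$ corresponding to $a_1\cdots a_t$. By
the PBW theorem for $\fL/\fI$, it remains to show that $\fI C=O(C)$.

Clearly $\fI C\subset O(C)$. Conversely, we claim that $v_{[n]}C\subset\fI C$ for every
$*$-monomial $v$ and all $n\le-2$. This holds for $v=\vac$. Suppose that it holds for
$v$, and let $a=D^me_i$. In the expression \eqref{eq:prod} for $(a*v)_{[n]}$, each term
other than $a_{[-1]}v_{[n]}$ begins with $a_{[l]}\in\fI$ or with $v_{[l]}$, where
$l\le-2$. Finally $a_{[-1]}v_{[n]}C\subset\fL\fI C\subset\fI C$.
\end{proof}

Explicitly, $[\bar a,\bar b]=\overline{[a,b]}-k(x|[a,b])$ for $a,b\in\g$. So the
elements $\bar a-k(x|a)$ generate a copy of $U(\g)$, and $A$ is its tensor product with
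the Clifford--Weyl algebra of the free fields. In each monomial of \eqref{eq:d} the
factors have zero $\lambda$-brackets with one another. Hence $\bar d$ is given by the
same formula with associative products. Since $\Delta_d=1$, equation
\eqref{eq:zhucomm} gives $[\bar d,\bar v]=\overline{Qv}$. Thus $\pi_C$ is a map of
complexes from $(C,Q)$ onto the usual finite BRST complex $(A,\ad\bar d)$.

\begin{definition}
The \emph{finite $W$-algebra} is $W^\fin=W^\fin(\g,x,f)=H^\bullet(A,\ad\bar d)$.
\end{definition}

The map $W\to W^\fin$ induced by $\pi_C$ takes $*$ to the associative product and kills
$DW$. It therefore kills $O(W)=(DW)*W$, and defines the canonical homomorphism
\begin{equation}\label{eq:phi}
\phi:\ \Zhu_HW\longrightarrow W^\fin .
\end{equation}

\section{A filtration which linearizes the differential}\label{sec:filt}

\subsection{Change of generators}

Let $\fr\subset C$ be the span of the $J_a$, for all $a\in\g$, and of the free fields.
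From now on a \emph{generator} is one of $J_a,\varphi_\alpha,\varphi^\alpha,\Phi_b$,
with $a$ and $b$ running over homogeneous bases of $\g$ and $\g_{1/2}$.

For the auxiliary pregrading, $J_a$ has the same symbol as $a$. Hence, by Corollary
\ref{cor:gr} and Proposition \ref{prop:zhuC}, \emph{the new generators freely generate
$C$, and their images PBW generate $A$}.

\begin{lemma}\label{lem:J}
\begin{enumerate}
\item[(a)] For $a,b\in\g$ we have
\begin{gather*}
(J_a)_{(0)}\varphi_b=s(a)\varphi_{[a,b_+]},\qquad
(J_a)_{(0)}\varphi^\beta=\varphi^{[a,u^\beta]},\\
(J_a)_{(0)}J_b=J_{[a,b]}-\sum_\alpha\no{\varphi^\alpha\varphi_{c_\alpha}},
\end{gather*}
where $c_\alpha=[[u_\alpha,a]_\le,b]+p(a,u_\alpha)[a,[u_\alpha,b]_\le]$. Up to
skewsymmetry, all other $n$-th products of generators with $n\ge0$ are scalars.
\item[(b)] For $a\in\g$ we have, modulo the span of the $T\varphi^\beta$,
\[
QJ_a\equiv-s(a)\varphi^{[a,f]}+\sum_\alpha
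\no{\varphi^\alpha\big(s(\alpha)J_{[u_\alpha,a]_\le}-s(a)\Phi_{[u_\alpha,a]}\big)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first two formulas and the last assertion are immediate from the Wick formula.
Since $(J_a)_{(0)}$ is a derivation, they give
\[
(J_a)_{(0)}J_b=[a,b]+\sum_\alpha\no{\varphi^\alpha\big(\varphi_{[[u_\alpha,a]_+,b]}
+p(a,u_\alpha)\varphi_{[a,[u_\alpha,b]_+]}\big)} .
\]
If the subscripts $+$ are removed, the right side becomes $J_{[a,b]}$ by the Jacobi
identity. This proves the third formula.

(b) We have
\[
QJ_a=Qa+\sum_\gamma\no{(Q\varphi^\gamma)\varphi_{[u_\gamma,a]}}
-\sum_\alpha s(\alpha)\,\no{\varphi^\alpha\,Q\varphi_{[u_\alpha,a]}} .
\]
The elements $\omega^{\alpha\beta}=s(\alpha)\no{\varphi^\alpha\varphi^\beta}$ satisfy
$\omega^{\alpha\beta}=-p(u_\alpha,u_\beta)\omega^{\beta\alpha}$. So, by \eqref{eq:Q} and
the Jacobi identity, the middle term equals
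\[
\frac12\sum_{\alpha,\beta}\no{\omega^{\alpha\beta}\varphi_{[[u_\beta,u_\alpha],a]}}
=\sum_{\alpha,\beta}\no{\omega^{\alpha\beta}\varphi_{[u_\beta,[u_\alpha,a]]}} .
\]
Reassociating these triple products only adds multiples of the $T\varphi^\gamma$. Hence
\[
QJ_a\equiv\sum_\alpha s(\alpha)\,
\no{\varphi^\alpha\big(J_{[u_\alpha,a]}-Q\varphi_{[u_\alpha,a]}\big)} .
\]
Now substitute the second line of \eqref{eq:Q} and use
$([u_\alpha,a]|f)=(u_\alpha|[a,f])$.
\end{proof}

\subsection{The associated graded complexes}

For a generator $e$ we set
\begin{equation}\label{eq:deg}
\deg e=\max(4\Delta_e-1,\,1).
\end{equation}
In particular the $\varphi_\alpha$, the $\Phi_b$, and the $J_a$ with $a\in\g_+$ all have
degree $1$. If $e_1,\dots,e_t$ are generators of positive weight and the monomial
$\no{(T^{n_1}e_1)\cdots(T^{n_t}e_t)}$ has weight $\Delta$, then its degree is
\begin{equation}\label{eq:count}
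4\Delta-t-4(n_1+\dots+n_t).
\end{equation}
For $t\ge1$ this is less than $4\Delta-1$, unless the monomial is a single generator.

Define $\delta:\fr\to\fr$ by
\begin{equation}\label{eq:delta}
\begin{aligned}
\delta\varphi_a&=J_a+s(a)\Phi_a&&(a\in\g_+),&\qquad
\delta J_a&=-s(a)\varphi^{[a,f]}\quad(a\in\g),\\
\delta\Phi_a&=\varphi^{[a,f]}&&(a\in\g_{1/2}),&
\delta\varphi^\alpha&=0 .
\end{aligned}
\end{equation}
This map preserves weights, and $\delta^2=0$.

\begin{proposition}\label{prop:lin}
The degrees \eqref{eq:deg} form a pregrading of $C$, and $Q$ preserves the resulting
filtration. As differential algebras,
\[
\gr C=S(\C[D]\otimes\fr),\qquad \gr A=S(\fr),
\]
where both differentials on the right are induced by $\delta$.
\end{proposition}

\begin{proof}
Let $e,e'$ be generators of weights $\Delta,\Delta'$, so that
\[
\deg e+\deg e'\ge\max(4\Delta+4\Delta'-2,\,2).
\]
By Lemma \ref{lem:J}(a), three kinds of terms occur in $e_{(n)}e'$ for $n\ge0$. Scalars
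have degree $0$. Generators of weight $\Delta+\Delta'-1$ have degree
$\max(4\Delta+4\Delta'-5,1)$. Finally, for $e=J_a$ and $e'=J_b$ there are the terms
$\no{\varphi^\alpha\varphi_{c_\alpha}}$, of degree $4j_\alpha$. But $c_\alpha=0$ unless
$[u_\alpha,a]_\le\ne0$ or $[u_\alpha,b]_\le\ne0$, which forces
$j_\alpha\le\max(\Delta,\Delta')-1$. In all three cases the degree is less than
$\deg e+\deg e'$. So we have a pregrading, and Corollary \ref{cor:gr} identifies the
algebras $\gr C$ and $\gr A$.

Next we check that $Qe$ lies in $F_{\deg e}$ and has symbol $\delta e$. For
$e=\varphi_\alpha$ this is clear from \eqref{eq:Q}. For any other generator,
\eqref{eq:Q} and Lemma \ref{lem:J}(b) express $Qe$ as a combination of non-empty
monomials of weight $\Delta_e$ in generators of positive weight, and $\delta e$ is the
part consisting of single generators. If $\Delta_e\le0$, then $Qe=\delta e=0$. If
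$\Delta_e>0$, the claim follows from \eqref{eq:count}.

Since $Q$ is a derivation commuting with $T$ and $H$, it preserves the filtration and
induces the stated differential on $\gr C$. The statement for $\gr A$ follows, because
$\gr\pi_C$ is a surjective map of complexes.
\end{proof}

\begin{lemma}\label{lem:lin}
The cohomology of $(\fr,\delta)$ is $J_{\g^f}=\{J_a\mid a\in\g^f\}$, in charge $0$.
\end{lemma}

\begin{proof}
The map $\delta$ is injective in charge $-1$. In charge $0$, its image has the
complement $J_{\g_\le}\oplus\Phi_{\g_{1/2}}\simeq\g_{\le1/2}$. On this complement
$\delta$ is, up to signs, the map $\ad f:\g_{\le1/2}\to\g_-$. The kernel of this map is
$\g^f\subset\g_\le$. It is surjective, since its transpose
$-\ad f:\g_+\to\g_{\ge-1/2}$ is injective for a good pair.
\end{proof}

\section{Comparison of the two $W$-algebras}\label{sec:main}

\subsection{Bases of $W$ and $W^\fin$}

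By Proposition \ref{prop:lin}, Lemma \ref{lem:lin} and Lemma \ref{lem:hom}(a),
\begin{equation}\label{eq:Hgr}
H^\bullet(\gr C)=S(\C[D]\otimes J_{\g^f}),\qquad H^\bullet(\gr A)=S(J_{\g^f}).
\end{equation}
Both are concentrated in charge $0$, so Lemma \ref{lem:hom}(b) applies to $C$ and to
$A$. Let $\{a_i\}$ be a homogeneous basis of $\g^f$, and let $\Delta_i\ge1$ be the weight
of $J_{a_i}$. There are cocycles $E_i\in C$ with
\begin{equation}\label{eq:E}
E_i-J_{a_i}\in F_{\deg J_{a_i}-1}.
\end{equation}
Passing to a homogeneous component, we may take $E_i$ of the same weight, parity and
charge as $J_{a_i}$. We fix any such choice, and also write $E_i$ for the class in $W$.

\begin{lemma}\label{lem:bases}
\begin{enumerate}
\item[(a)] The $E_i$ freely generate $W$.
\item[(b)] The ordered $*$-monomials in the $D^nE_i$ form a basis of $W$.
\item[(c)] The classes of the $\bar E_i$ PBW generate $W^\fin$.
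\end{enumerate}
\end{lemma}

\begin{proof}
In each case the monomials in question are cocycles of charge $0$. Their symbols are the
ordered monomials in the $T^nJ_{a_i}$, the $D^nJ_{a_i}$ and the $J_{a_i}$, respectively.
These are bases of the spaces \eqref{eq:Hgr}, so Lemma \ref{lem:hom}(b) applies.
\end{proof}

\begin{remark}\label{rem:DK}
In \cite[Theorem 5.9]{DK2} the homogeneous cocycles $E_i$ are taken in the subalgebra
$B$ generated by $J_{\g_\le}$, the $\varphi^\alpha$ and the $\Phi_b$. The filtration
condition imposed there says that $E_i-J_{a_i}$ is a combination of monomials in these
generators, each having at least two factors or a derivative. By \eqref{eq:count}, this
is \eqref{eq:E} for elements of $B$. So every choice allowed there is allowed here.
Our argument also produces such a choice. Indeed, by \eqref{eq:Q} and Lemma
\ref{lem:J}, the monomials in these generators span a $Q$-stable subalgebra, and the
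proofs of Proposition \ref{prop:lin} and Lemma \ref{lem:lin} compute
$H^\bullet(\gr B)$ with the same result as for $C$.
\end{remark}

\subsection{The isomorphism}

We first recall the notion of a non-linear Lie superalgebra
\cite[Definition 3.1]{DK2}. Let $\fw$ be a superspace graded by weights in
$\frac12\Z_{>0}$, and let $\T_\Delta$ be the part of weight $\le\Delta$ in its tensor
algebra $\T$. Let $[\ ,\ ]:\fw\otimes\fw\to\T$ be an even skewsymmetric map which
strictly lowers the weight, extended to $\T$ by the Leibniz rule. Let $\M_\Delta$ be the
span of the elements
\[
u\otimes\big(a\otimes b-p(a,b)\,b\otimes a-[a,b]\big)\otimes v,\qquad
a,b\in\fw,\quad u\otimes a\otimes b\otimes v\in\T_\Delta .
\]
Then $\fw$ is a \emph{non-linear Lie superalgebra} if, for all $a,b,c\in\fw$,
\begin{equation}\label{eq:jac}
[a,[b,c]]-p(a,b)[b,[a,c]]-[[a,b],c]\in\M_{\Delta_a+\Delta_b+\Delta_c-1/2}.
\end{equation}
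Its enveloping algebra is $U(\fw)=\T/\bigcup_\Delta\M_\Delta$.

We take $\fw=\Span\{E_i\}$. For the choice in Remark \ref{rem:DK}, this is the space
called $H(r,d)$ in \cite{DK2}.

\begin{theorem}[De Sole--Kac]\label{th:main}
For every good pair $(x,f)$ and every $k\in\C$ the following hold.
\begin{enumerate}
\item[(a)] The canonical map \eqref{eq:phi} is an isomorphism of associative
superalgebras
\[
\Zhu_HW_k(\g,x,f)\xrightarrow{\ \sim\ }W^\fin(\g,x,f),
\]
and the $\pi_WE_i$ PBW generate $\Zhu_HW_k(\g,x,f)$.
\item[(b)] Define $[E_i,E_j]\in\T$ by writing $\pi_W[{E_i}_*E_j]$ as a combination of
ordered monomials in these PBW generators. Then $\fw$ is a non-linear Lie superalgebra,
and $W^\fin(\g,x,f)\simeq U(\fw)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The space $O(W)$ is a two-sided ideal for $*$ and contains $DW$. So it contains every
$*$-monomial having a factor $D^nE_i$ with $n\ge1$. By Lemma \ref{lem:bases}(b), the
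ordered monomials in the $\pi_WE_i$ therefore span $\Zhu_HW$. By Lemma
\ref{lem:bases}(c), $\phi$ takes this spanning family to a basis. Hence the family is a
basis and $\phi$ is bijective.

(b) A $*$-monomial in the $D^nE_i$ equals the corresponding normally ordered monomial in
the $T^nE_i$ plus terms of lower weight. By Lemma \ref{lem:bases}(a) and induction on
$\Delta\in\frac12\Z_{\ge0}$, the map $\pi_W$ therefore sends an element of weight $\Delta$
to a combination of ordered monomials of weight $\le\Delta$. Thus
$[E_i,E_j]\in\T_{\Delta_i+\Delta_j-1}$. By \eqref{eq:zhucomm} the bracket is
skewsymmetric, and the surjective homomorphism $\rho:\T\to\Zhu_HW$,
$E_i\mapsto\pi_WE_i$, takes it to the commutator. In particular $\rho(\M_\Delta)=0$.

Modulo $\M_\Delta$ and terms of lower weight, we can transpose adjacent factors of a
monomial in $\T_\Delta$, and discard a monomial with two equal adjacent odd factors. By
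induction on the weight, $\T_\Delta$ is spanned by $\M_\Delta$ and ordered monomials. By
(a), $\rho$ is injective on the span of the latter. Hence
\[
\ker\rho\cap\T_\Delta=\M_\Delta .
\]
The left side of \eqref{eq:jac} lies in $\T_{\Delta_a+\Delta_b+\Delta_c-2}$, and $\rho$
kills it by the Jacobi identity for commutators. So \eqref{eq:jac} holds, and $\rho$
induces an isomorphism $U(\fw)\simeq\Zhu_HW\simeq W^\fin$.
\end{proof}

\end{document}
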